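\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\title[Rowmotion and periodic posets]{Birational Rowmotion and the Structure of Periodic Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a structure theorem for all finite posets on which birational rowmotion has finite order. Each component of such a poset is graded, and between two consecutive ranks its Hasse diagram is a union of paths and cycles once elements with the same neighbors are identified. A further condition on the cycles shows that a distributive lattice with finite order must be planar. The proof rests on a factorization formula for iterated birational rowmotion that holds on every finite poset and shows that singularities are always confined. We also find a poset with twelve elements, missing from the known families, that has finite order and a product formula for its order polynomial.
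\end{abstract}

\maketitle

\section{Introduction}

\emph{Rowmotion} is a permutation of the order ideals of a finite poset $P$ that can be written as a product of local involutions called \emph{toggles} \cite{CF,SW}. Einstein and Propp \cite{EP} lifted the toggles to birational maps on labelings of $P$, and their product is \emph{birational rowmotion}. This map acts on an infinite set, so nothing forces it to have finite order. When it does, we call $P$ \emph{periodic}.

The first periodic posets were found by Grinberg and Roby \cite{GR1,GR2}: skeletal posets, rectangles, and certain triangles. For rectangles, Musiker and Roby \cite{MR} gave a formula for all iterates, and Johnson and Liu \cite{JL1} explained it by writing each label as a quotient of two terms of the octahedron recurrence. Okada \cite{O} then proved periodicity for minuscule posets, and Johnson and Liu \cite{JL2} proved it for trapezoids. The question behind this work, going back to \cite{GR2} and taken up in Hopkins's survey \cite{H}, is which posets are periodic. Each of the proofs above uses the special structure of one family and says nothing about other posets. In the other direction, \cite{GR2} lists some small posets of infinite order.

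The main result of this paper, Theorem~\ref{thm:main}, applies to every finite poset and says that periodicity is a two-dimensional phenomenon. A connected periodic poset must be graded. Moreover, \emph{no element can be covered by three elements whose sets of lower covers are pairwise different}, and dually. Thus, after identifying elements with the same neighbors, the Hasse diagram between two consecutive ranks consists of zigzags, as in a rectangle, and possibly cycles, which we restrict further. The obstruction is local: one forbidden configuration forces infinite order, whatever the rest of the poset looks like. For instance, every periodic distributive lattice is planar. Larger configurations force the degrees of the iterates to grow exponentially.

To prove this, we show that part of the formula of \cite{JL1} survives on an arbitrary poset. Up to a monomial, every iterate is a fixed product of powers of terms from finitely many sequences of irreducible Laurent polynomials. We then follow these irreducible factors for a few steps and compare the zeros and poles that they create.

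Our conditions are necessary but not sufficient, and we do not obtain a complete list of periodic posets. Such a list must go beyond the known families: we exhibit a further periodic poset with twelve elements. Its order polynomial has a product formula, as the heuristic of \cite{H} predicts.

\subsection*{Road map of the paper} Section~\ref{sec:background} contains background on posets, rowmotion, and valuations. Section~\ref{sec:iterated} proves the factorization formula. In Section~\ref{sec:structure} we state and prove the structure theorem and derive its consequences. Section~\ref{sec:new} gives the new periodic poset and compares our methods with earlier ones.

\section{Background} \label{sec:background}

\subsection{Posets and layers}

Let $P$ be a poset with $n$ elements, and let $\widehat P$ be obtained by adjoining a minimum $\hat 0$ and a maximum $\hat 1$. We write $D(p)$ and $U(p)$ for the sets of lower and upper covers of $p$ in $\widehat P$. The poset is \emph{graded} if all maximal chains have the same number $r$ of elements. Its ranks are then $P_1,\dots,P_r$, and we put $P_0=\{\hat 0\}$ and $P_{r+1}=\{\hat 1\}$.

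\begin{Def}
Let $P$ be graded and $1\le k<r$. The $k$th \emph{layer} of $P$ is the bipartite graph formed by the cover relations between $P_k$ and $P_{k+1}$. The \emph{reduced layer} $H_k$ is the simple graph obtained from it by identifying elements that have the same neighbors in the layer.
\end{Def}

A vertex $u$ of $H_k$ is thus a subset of $P_k$ (a \emph{lower vertex}) or of $P_{k+1}$ (an \emph{upper vertex}). It is a \emph{leaf} if it has one neighbor in $H_k$, and it is \emph{inner} otherwise. No vertex is adjacent to two leaves, since these would have been identified. The elements of an upper vertex $u$ have a common set $D(u)$ of lower covers, which is the union of the neighbors of $u$. We define $U(u)$ for lower vertices in the same way.

\begin{Def}
An upper vertex $u$ is a \emph{diamond vertex} if $|D(u)|=2$ and $D(u)=U(z)$ for some $z\in P$. Lower diamond vertices are defined dually.
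\end{Def}

\begin{Ex}
In a rectangle, each reduced layer is a path and each inner vertex is a diamond vertex. In the Boolean lattice $B_3$, the middle layer is a hexagon with no diamond vertex.
\end{Ex}

\subsection{Birational Rowmotion} \label{sec:rowmotion}

Fix $\gamma>0$, and extend each labeling $x$ of $P$ by $x_{\hat 0}=1$ and $x_{\hat 1}=\gamma$. Put
\[A_p=\sum_{q\in D(p)}x_q,\qquad B_p=\sum_{q\in U(p)}\frac1{x_q}.\]

\begin{Def}
The \emph{toggle} at $p\in P$ replaces $x_p$ by $A_p/(B_px_p)$ and fixes the other labels. \emph{Birational rowmotion} $\rho$ applies all toggles from top to bottom along a linear extension. The poset $P$ is \emph{periodic} if there is an $N\geq 1$ such that $\rho^N$ is the identity for all $\gamma$.
\end{Def}

This is the notion of finite order in \cite{GR1,GR2}. A poset is periodic if and only if its components are. Inverting all labels shows that $P$ is periodic if and only if its dual is.

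Let $K=\CC(x_p:p\in P)$, and define
\[W=\sum_{q\lessdot p\text{ in }\widehat P}\frac{x_q}{x_p},\qquad \omega=\bigwedge_{p\in P}\dlog x_p.\]
The terms of $W$ involving $p$ add up to $A_p/x_p+x_pB_p$, and the toggle at $p$ exchanges these two summands. Hence every toggle preserves $W$. It also sends $\omega$ to $-\omega$. We call a labeling $y\in K^P$ a \emph{frame} if it is obtained from $x$ by toggles. The entries of a frame generate $K$, and $W$ and $\pm\omega$ are given by the same formulas in every frame.

Now suppose that $P$ is graded. Rescaling rank $k$ by $\gamma^{k/(r+1)}$ lets us take $\gamma=1$, as we always will in the graded case. For $p\in P_k$ and $j\in\ZZ$, put $x_p(2j-k)=\rho^j(x)_p$. The definition of $\rho$ becomes
\begin{equation} \label{eq:rec}
x_p(t-1)\,x_p(t+1)=\frac{A_p(t)}{B_p(t)},
\end{equation}
where $A_p(t)$ and $B_p(t)$ are formed from the labels $x_q(t)$. Let $X(t)$ be the labeling that assigns to $p$ whichever of $x_p(t)$ and $x_p(t+1)$ is defined.

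Each $X(t)$ is a frame. Indeed, consider the labelings that use a time $t_k\equiv k\pmod 2$ on rank $k$, where $|t_k-t_{k+1}|=1$. These include $x$ and $X(t)$. By \eqref{eq:rec}, toggling a rank where $t_k$ is a local extremum changes $t_k$ by $2$, and such moves connect all these labelings.

Passing to the dual poset and inverting the labels preserves \eqref{eq:rec}, $W$, and $\pm\omega$, and exchanges $A$ with $B$. Statements called \emph{dual} below are obtained in this way.

\subsection{Valuations}

A \emph{divisorial valuation} $v$ on $K$ is the order of vanishing along a prime divisor $E$ of a smooth variety with function field $K$. It assigns orders to rational functions and to rational $n$-forms. An example is the multiplicity $\ord_f$ of an irreducible Laurent polynomial $f$. We need the following standard fact.

\begin{Prop} \label{prop:log}
For $h_1,\dots,h_n\in K^\times$ we have $v(\dlog h_1\wedge\dots\wedge\dlog h_n)\ge-1$. If $v(h_1)\neq0$ and $v(h_i)=0$ for $i\ge2$, then equality holds if and only if the restrictions of $h_2,\dots,h_n$ to $E$ are algebraically independent.
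\end{Prop}

To see this, write each $h_i$ as a unit times a power of a local equation of $E$. In the second situation, the residue along $E$ is $v(h_1)$ times the restriction of $\dlog h_2\wedge\dots\wedge\dlog h_n$.

\section{Iterated Rowmotion on an Arbitrary Poset} \label{sec:iterated}

In this section $P$ is any finite poset. We will follow an irreducible factor of $\rho^k(x)$ by describing its valuation in other frames.

\subsection{Admissible valuations}

\begin{Def}
A divisorial valuation $v$ is \emph{admissible} if $v(\omega)=0$ and $v(W)\ge0$.
\end{Def}

Every $\ord_f$ is admissible, and the definition does not refer to a frame. Fix an admissible $v$ and a frame $y$. Put $m(p)=v(y_p)$, so that $m(\hat 0)=m(\hat 1)=0$, and grade the Laurent polynomials in $y$ by $\deg y_p=m(p)$.

\begin{Lemma} \label{lem:val}
There is a homogeneous irreducible Laurent polynomial $f$ in $y$ such that, for every Laurent polynomial $g$ with homogeneous components $g_j$,
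\[v(g)=\min_j\,(j+\ord_f g_j).\]
\end{Lemma}

\begin{proof}
Suppose $m\ne0$. Choose a basis $z,z_2,\dots,z_n$ of the group of Laurent monomials with $v(z)=a>0$ and $v(z_i)=0$. Let $R=\CC[z_2^{\pm1},\dots,z_n^{\pm1}]$, and let $\mathfrak p\subset R$ be the prime ideal of elements of positive valuation, say of height $e$. If $e=0$, then $v(\omega)=-1$ by Proposition~\ref{prop:log}. So $e\ge1$.

Choose generators $f_1,\dots,f_e$ of the maximal ideal of the regular local ring $R_{\mathfrak p}$, and units $h_1,\dots,h_{n-1-e}$ lifting a transcendence basis of its residue field. Their differentials form a basis for the differentials of $R_{\mathfrak p}$. Hence, up to a unit of $R_{\mathfrak p}$,
\[\omega=f_1\cdots f_e\cdot\Big(\dlog z\wedge\bigwedge_i\dlog f_i\wedge\bigwedge_i\dlog h_i\Big).\]
Since $v(\omega)=0$, Proposition~\ref{prop:log} forces $e=1$ and $v(f_1)=1$, and the form in parentheses has order exactly $-1$. We may take $f_1=f$ to generate $\mathfrak p$. Replacing $z$ by $z/f^a$ does not change that form, so the restriction of $z/f^a$ is transcendental over the residue field of $R_{\mathfrak p}$. Therefore the terms of least valuation in a sum $\sum_i z^ib_i$ with $b_i\in R$ cannot cancel. This is the stated formula.

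If $m=0$, use the whole Laurent ring as $R$ and omit $z$. Here $e\ge1$ because the residue field of $v$ has transcendence degree $n-1$. The same computation gives $\mathfrak p=(f)$ and $v(f)=1$, so $v=\ord_f$.
\end{proof}

We call $(m,f)$ the \emph{data} of $v$ in the frame $y$, with $f$ taken up to a unit. A cover $q\lessdot p$ of $\widehat P$ is \emph{tight} if $m(p)=m(q)+1$.

\begin{Lemma} \label{lem:tight}
For every cover $q\lessdot p$ of $\widehat P$ we have $m(p)\le m(q)+1$. Moreover, $f$ divides the sum of $y_q/y_p$ over the tight covers.
\end{Lemma}

\begin{proof}
This is trivial if $m=0$. Otherwise let $d$ be the largest value of $m(p)-m(q)$ on a cover. These values sum to zero along each maximal chain, so $d\ge1$. Let $W'$ be the component of $W$ of degree $-d$. It is nonzero, and since $v(W)\ge0$, Lemma~\ref{lem:val} shows that $f^d$ divides $W'$. It remains to prove that $d=1$.

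If $f^2$ divides $W'$, then twice the Newton polytope of $f$ is a Minkowski summand of the Newton polytope of $W'$. The latter then has an edge of lattice length at least $2$. All exponents in $W$ lie in $\{-1,0,1\}$, so two terms of $W'$ have exponent vectors that agree modulo $2$. This only happens for a pair of covers $\hat 0\lessdot p$ and $p\lessdot\hat 1$. But those two terms have opposite degrees, so they cannot both lie in $W'$.
\end{proof}

\subsection{Factorization formula}

\begin{Th} \label{thm:factor}
For any finite poset $P$ there are finitely many sequences $(\tau_a(k))_{k\in\ZZ}$, each term of which is $1$ or an irreducible Laurent polynomial in $x$, and nonzero vectors $m_{a,0},\dots,m_{a,L_a-1}\in\ZZ^P$, such that for all $k\in\ZZ$ and $p\in P$,
\[\rho^k(x)_p=M_{k,p}\prod_a\prod_{j=0}^{L_a-1}\tau_a(k-j)^{m_{a,j}(p)},\]
where $M_{k,p}$ is a scalar multiple of a Laurent monomial.
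\end{Th}

In particular, the number of distinct irreducible factors of $\rho^k(x)$ is bounded independently of $k$. Each factor, once it appears, follows one of finitely many patterns of exponents and then cancels. This property is known as \emph{singularity confinement} \cite{GRP}.

\begin{proof}
Let $\sigma$ be the automorphism of $K$ with $\sigma(x_p)=\rho(x)_p$. The map $v\mapsto v\circ\sigma$ permutes the admissible valuations. Let $\mathcal E$ be the set of those with $m\ne0$ in the frame $x$; the others are the valuations $\ord_f$. Lemma~\ref{lem:tight} gives $|m(p)|\le n$ and leaves finitely many choices of $f$ for each $m\neq0$. So $\mathcal E$ is finite by Lemma~\ref{lem:val}.

Let $v_a$ range over the elements of $\mathcal E$ with $v_a\circ\sigma^{-1}\notin\mathcal E$, and let $L_a$ be the least positive integer with $v_a\circ\sigma^{L_a}\notin\mathcal E$. Put $m_{a,j}(p)=v_a(\sigma^jx_p)$. Define $\tau_a(k)=f$ if $v_a\circ\sigma^{-k}=\ord_f$, and $\tau_a(k)=1$ if $v_a\circ\sigma^{-k}\in\mathcal E$.

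An irreducible $f$ occurs in $\rho^k(x)$ exactly when $\ord_f\circ\sigma^k\in\mathcal E$. The orbit of this valuation is not contained in $\mathcal E$, so in that case it equals $v_a\circ\sigma^j$ for a unique pair with $0\le j<L_a$. Then $f=\tau_a(k-j)$, and its exponent in $\rho^k(x)_p$ is $m_{a,j}(p)$.
\end{proof}

\section{The Structure of Periodic Posets} \label{sec:structure}

We can now state our main result.

\begin{Th} \label{thm:main}
Let $P$ be a finite connected periodic poset.
\begin{enumerate}[(a)]
\item $P$ is graded.
\item Every component of every reduced layer of $P$ is a path or a cycle.
\item Every such cycle contains a diamond vertex.
\end{enumerate}
\end{Th}

\begin{Ex}
Suppose that $q$ is covered by $p_1,p_2,p_3$, that some $q_1$ is covered by $p_1$ but not by $p_2$ or $p_3$, and that some $q_2$ is covered by $p_2$ but not by $p_3$. Then $p_1,p_2,p_3$ have different sets of lower covers. By (a) and (b), no finite poset containing these six elements in this position is periodic. By (c), neither is the face lattice of a polygon.
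\end{Ex}

Part (a) comes from linearizing $\rho$ at a fixed point. Parts (b) and (c) use the valuations of Section~\ref{sec:iterated}.

\subsection{Gradedness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that $P$ is not graded. Let $\ell(p)$ be the largest number of covers in a chain from $\hat 0$ to $p$, and put $h=\ell(\hat 1)$ and $\theta=\pi/h$.

In the coordinates $\log x_p$, the function $W$ is proper and has positive definite Hessian. So it has a unique minimum $y\in\mathbb R_{>0}^P$, which depends continuously on $\gamma$. Put $w_{qp}=\gamma^{1/h}y_q/y_p$ for each cover $q\lessdot p$. The critical point equations say that $w$ is a flow:
\[\sum_{q\in D(p)}w_{qp}=\sum_{q\in U(p)}w_{pq}=:w_p\qquad(p\in P).\]
Equivalently, every toggle fixes $y$. Let $M$ be the nilpotent matrix indexed by $P$ with $M_{pq}=w_{pq}/\sqrt{w_pw_q}$ for $p\lessdot q$ and all other entries zero. In the coordinates $\xi_p=\sqrt{w_p}\,\dlog x_p$, the derivative $J$ of $\rho$ at $y$ sends $\xi$ to the solution of $\xi'=M\xi'+M^T\xi-\xi$. Hence
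\[\det(e^{2i\theta}I-J)=e^{in\theta}\det(2\cos\theta\,I-M_\theta),\qquad M_\theta=e^{i\theta}M+e^{-i\theta}M^T.\]
Since $J^N=I$, the left side takes finitely many values, so it is independent of $\gamma$. We will show that it is nonzero and yet tends to zero along a sequence of values of $\gamma$.

Give each maximal chain $C$ of $\widehat P$ the weight $w(C)>0$ equal to the product of the $w_{qp}$ over its covers divided by the product of the $w_p$ over $C\cap P$. The chains through a cover or an element then have total weight $w_{qp}$ or $w_p$, respectively. As $P$ is connected, the Perron eigenvector of $M+M^T$ has the form $(\sqrt{w_p}\,g_p)$ with all $g_p>0$. A path with $j-1$ vertices has spectral radius $2\cos(\pi/j)$, and some $C$ has fewer than $h$ covers. Therefore
\[\sum_Cw(C)\sum_{q\lessdot p\text{ in }C\cap P}2g_qg_p<2\cos\theta\sum_Cw(C)\sum_{p\in C\cap P}g_p^2.\]
This says that $M+M^T$ has spectral radius less than $2\cos\theta$. The same is then true of $M_\theta$, so the determinant is nonzero.

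Now let $\gamma\to\infty$. Comparing $y$ with the labeling $\gamma^{\ell(p)/h}$ shows that $\sum w_{qp}$ is at most the number of covers. The entries of $M$ are at most $1$, so we may pass to a sequence along which both $w$ and $M$ converge. The product of the $w_{qp}$ along a maximal chain with $j$ covers is $\gamma^{j/h-1}$. Thus the limiting flow is nonzero, and every maximal chain in its support has $h$ covers. Every cover in the support of a flow lies on such a chain, so $\ell$ increases by exactly $1$ along it. In the limit, put
\[\eta_p=\sqrt{w_p}\,e^{-i\ell(p)\theta}\sin(\ell(p)\theta).\]
Then $\eta\ne0$ and $M_\theta\eta=2\cos\theta\,\eta$. At coordinates with $w_p>0$ this follows from $\sin((j-1)\theta)+\sin((j+1)\theta)=2\cos\theta\sin(j\theta)$. At the other coordinates it follows from the bound $(M_{pq}+M_{qp})\sqrt{w_q}\le\sqrt{w_p}$. So the determinant tends to zero, a contradiction.
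\end{proof}

\subsection{Cancellations}

From now on $P$ is graded. We first describe the admissible valuations for which a sum of labels vanishes to higher order than its terms.

\begin{Lemma} \label{lem:local}
Suppose that an admissible valuation $v$ has data $(m,f)$ in a frame $y$, where $f=\sum_{q\in S}y_q$ with $S\subseteq P_k$ and $|S|\ge2$. Let $\mu$ be the common value of $m$ on $S$.
\begin{enumerate}[(a)]
\item Every tight cover has an endpoint in $S$. An element joined to $S$ by a tight cover is joined to every element of $S$ by a tight cover. If a tight cover enters $S$ from below, then $|S|=2$.
\item We have $m\ge0$ above rank $k$ and $m\le0$ below rank $k$. Also $m=0$ on every maximal chain avoiding $S$, and in particular on $P_k\setminus S$.
\item We have $\mu\in\{-1,0,1\}$. If $\mu=-1$, then all elements of $S$ have the same upper covers. If $\mu=1$, then $S$ consists of two elements with the same lower covers.
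\item If $T$ is a nonempty subset of one rank other than $P_k$, then the valuations of $\sum_{p\in T}y_p$ and of $\sum_{p\in T}y_p^{-1}$ are the least valuations of their terms.
\end{enumerate}
\end{Lemma}

\begin{proof}
Split the sum over tight covers according to its total degree in the variables of rank $k$. By Lemma~\ref{lem:tight}, $f$ divides each part. The part of degree $0$ involves no variable of rank $k$, so it is zero. In the part of degree $1$, the coefficient of $y_p^{-1}$ for $p\in P_{k+1}$ is a sum of distinct variables, so it is $0$ or $f$. In the part of degree $-1$, the coefficient of $y_z$ for $z\in P_{k-1}$ has the form $\sum_{q\in S'}y_q^{-1}$. If it is nonzero, then it is a unit or irreducible, so it is a unit times $f$. Comparing Newton polytopes gives $S'=S$ and $|S|=2$. This proves (a).

By Lemma~\ref{lem:tight}, $m$ weakly decreases along every cover that is not tight. Together with $m(\hat 0)=m(\hat 1)=0$, this gives (b), and then $|\mu|\le1$. If $\mu=-1$, then all covers going up from $S$ are tight. If $\mu=1$, then all covers entering $S$ from below are tight. So (c) follows from (a). Part (d) follows from Lemma~\ref{lem:val}, since $f$ cannot divide a nonzero Laurent polynomial in the variables of another rank.
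\end{proof}

For an inner vertex $u$ of $H_k$ and a neighbor $u'$, define
\[G_{u,u'}(t)=\frac{\sum_{q\in D(u)}x_q(t)}{\sum_{q\in u'}x_q(t)}\qquad\text{or}\qquad G_{u,u'}(t)=\frac{\sum_{p\in U(u)}x_p(t)^{-1}}{\sum_{p\in u'}x_p(t)^{-1}},\]
according as $u$ is upper or lower. The next lemma identifies the zeros of these functions.

\begin{Lemma} \label{lem:zeros}
Let $u$ be an inner upper vertex, and let $v$ be admissible with data $(m,f)$ in either of the frames $X(t-1)$ and $X(t)$. Then $v(G_{u,u'}(t))>0$ if and only if $f=\sum_{q\in D(u)}x_q(t)$. In this case $v(G_{u,u'}(t))=1$, and the common value of $m$ on $D(u)$ is $0$ or $1$.
\end{Lemma}

\begin{proof}
Let $\mu$ be the least value of $m$ on $D(u)$, and let $S$ be the set where it is attained. Suppose $v(G_{u,u'}(t))>0$. The denominator has valuation at least $\mu$, so the numerator has valuation greater than $\mu$. By Lemma~\ref{lem:val}, $|S|\ge2$ and $f=\sum_{q\in S}x_q(t)$, and the numerator has valuation $\mu+1$. The denominator therefore has valuation $\mu$, so $u'$ meets $S$.

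If $S\ne D(u)$, then Lemma~\ref{lem:local}(b) gives $\mu<0$. By Lemma~\ref{lem:local}(c), $S$ lies in a single vertex of $H_k$, which must be $u'$. But then the denominator has valuation $\mu+1$, a contradiction. So $S=D(u)$. Since $u$ is inner, Lemma~\ref{lem:local}(c) also gives $\mu\in\{0,1\}$. The converse holds because the denominator is a proper subsum of $f$.
\end{proof}

In the situation of Lemma~\ref{lem:zeros}, we say that $v$ has a \emph{cancellation} at $(u,t)$, and we call the common value of $m$ on $D(u)$ its \emph{level}. This does not depend on $u'$. Cancellations at lower vertices are defined dually, and their levels are also $0$ or $1$. We next describe the labels one step before and after a cancellation.

\begin{Lemma} \label{lem:nearby}
Suppose that $v$ has a cancellation of level $\mu$ at $(u,t)$, where $u$ is an upper vertex of $H_k$. Let $q\in D(u)$.
\begin{enumerate}[(a)]
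\item If $p\in u$, then $v(x_p(s))\ge1$ for at least one $s\in\{t-1,t+1\}$.
\item Let $p'\in U(q)\setminus u$. If $\mu=1$ and $p'$ lies in a leaf, then $v(x_{p'}(s))\ge1$ for at least one $s\in\{t-1,t+1\}$. In all other cases $v(x_{p'}(t\pm1))=0$.
\item For $s=t\pm1$ we have $-v(B_q(s))=\max_{p\in U(q)}v(x_p(s))\ge0$.
\item If $u$ is not a diamond vertex and $v$ also has a cancellation of level $\mu'$ at $(u,t+2)$, then $-v(B_q(t+1))=\mu+\mu'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:local} with $S=D(u)$ in both frames $X(t-1)$ and $X(t)$. Its parts (b) and (d) give (c). They also give $v(B_p(t))\le0$ for all $p\in P_{k+1}$, so by \eqref{eq:rec},
\begin{equation} \label{eq:sum}
v(x_p(t-1))+v(x_p(t+1))\ge v(A_p(t)).
\end{equation}
For $p\in u$ the right side is $\mu+1$, which proves (a).

For (b), note that $D(p')\ne S$. If $D(p')\not\subseteq S$, then $p'$ is not in a leaf, and it lies on a maximal chain avoiding $S$, so $m(p')=0$. If $D(p')\subsetneq S$, then the cover $q\lessdot p'$ is not tight, so $0\le m(p')\le\mu$. This settles the case $\mu=0$. If $\mu=1$, then $|S|=2$ and $D(p')=\{q\}$. So $p'$ lies in a leaf, and the right side of \eqref{eq:sum} for $p'$ is $1$.

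For (d), work in the frame $X(t)$ and let $z\in D(q)$. We claim that $m(z)=0$. This is clear if $z=\hat 0$, and it follows from Lemma~\ref{lem:local}(b) if $U(z)\not\subseteq S$. Otherwise, the cover $z\lessdot q$ is not tight, since that would make $u$ a diamond vertex by Lemma~\ref{lem:local}(a). Hence $0\le\mu\le m(z)\le0$, proving the claim. Thus $v(A_q(t+1))=0$, and (d) follows from \eqref{eq:rec} at $q$.
\end{proof}

\subsection{Counting zeros and poles}

Regard $G_{u,u'}(t)$ as a rational function on the projective space $\mathbb P^n$ with affine coordinates $x$. Its divisors of zeros and poles have the same degree, which we call $n_u(t)$.

This function is $1$ plus a subtraction-free expression, so it does not vanish on any coordinate hyperplane, including the one at infinity. Every other prime divisor of $\mathbb P^n$ gives an admissible valuation $\ord_f$. By Lemma~\ref{lem:zeros}, $n_u(t)$ is the number of these divisors that have a cancellation at $(u,t)$, each counted with its degree. In particular, it does not depend on $u'$.

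Suppose now that $\rho^N$ is the identity, where we may take $N\ge2$, and regard times modulo $2N$. Let $n(u)$ be the sum of $n_u(t)$ over one period. Write $n(u)=n^0(u)+n^1(u)$ according to the levels of the cancellations.

\begin{Prop} \label{prop:ineq}
Let $u_0$ be an inner lower vertex of a reduced layer of a graded periodic poset.
\begin{enumerate}[(a)]
\item If $u$ is an inner neighbor of $u_0$ with $|D(u)|\ge3$, then $n(u_0)>n(u)$.
\item Let $u',u_1,\dots,u_j$ be distinct neighbors of $u_0$, with each $u_i$ inner. If $u'$ is inner, or if $n^1(u_i)=0$ for all $i$, then
\[n(u_0)>\tfrac12\big(n(u_1)+\dots+n(u_j)\big).\]
\item Suppose that $u_0$ is adjacent to a leaf and to two inner vertices $u$ and $u'$. If $u$ is not a diamond vertex, then $n(u_0)>n(u)$.
\end{enumerate}
The dual statements hold with $\ge$ in place of $>$.
\end{Prop}

\begin{proof}
In (a), let $u'$ be any neighbor of $u_0$ other than $u$. In all cases put $G=G_{u_0,u'}$ and fix $q\in u_0$. We count poles of $G$, one valuation $v=\ord_f$ at a time.

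Let $s$ be a time adjacent to one of the cancellations counted on the right side. By Lemma~\ref{lem:nearby}(b), the labels on $u'$ have valuation $0$ at time $s$. By Lemma~\ref{lem:local}(d), so does the denominator of $G(s)$. Thus by Lemma~\ref{lem:nearby}(c), the order of the pole of $G(s)$ is
\begin{equation} \label{eq:pole}
-v(G(s))=-v(B_q(s))=\max_{p\in U(q)}v(x_p(s)).
\end{equation}
We will assign each cancellation to an adjacent time at which this is positive.

(a) Here $u$ is not a diamond vertex, and all its cancellations have level $0$ by Lemma~\ref{lem:local}(c). Fix $p\in u$, and use Lemma~\ref{lem:nearby}(a) to assign each cancellation to an adjacent time $s$ with $v(x_p(s))\ge1$. No time is used twice, since \eqref{eq:pole} would then be $0$ by Lemma~\ref{lem:nearby}(d).

(b) Fix $p_i\in u_i$, and assign each cancellation at $u_i$ to an adjacent time $s$ with $v(x_{p_i}(s))\ge1$. By Lemma~\ref{lem:nearby}(b), the other $p_{i'}$ have valuation $0$ at that time. So each time is used by at most one vertex $u_i$, and hence at most twice.

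(c) Fix $p\in u$ and an element $p'$ of the leaf. Assign a cancellation of level $0$ to an adjacent time with $v(x_p(s))\ge1$, and one of level $1$ to an adjacent time with $v(x_{p'}(s))\ge1$. Suppose that a time $s$ is used twice. The two levels are equal, since $v(x_{p'}(s))=0$ next to a cancellation of level $0$. By Lemma~\ref{lem:nearby}(d), they must both be $1$, and the pole has order $2$. So each time is used at most as often as the order of its pole.

Summing over all $f$, weighted by degree, gives the weak inequalities. The same argument gives their duals. Finally, choose $p\in U(q)\setminus u'$. At the time $s$ for which $x_p(s)=x_p$, the function $G(s)$ has a pole along the hyperplane $x_p=0$. We have not counted this pole, so the stated inequalities are strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that a vertex $u_0$ of a reduced layer has three distinct neighbors $u_1,u_2,u'$. Replacing $P$ by its dual if necessary, we may assume that $u_0$ is lower. At most one neighbor is a leaf, so we may assume that $u_1$ and $u_2$ are inner. Since $|U(u_0)|\ge3$, the dual of Proposition~\ref{prop:ineq}(a) gives
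\begin{equation} \label{eq:big}
n(u_1)\ge n(u_0),\qquad n(u_2)\ge n(u_0).
\end{equation}
If $u'$ is inner, or if $n^1(u_1)=n^1(u_2)=0$, this contradicts Proposition~\ref{prop:ineq}(b).

So $u'$ is a leaf, and we may assume that there is a cancellation of level $1$ at $u_1$. By Lemma~\ref{lem:local}(c), $D(u_1)=\{q,q'\}$, where $u_0=\{q\}$ and $D(q)=D(q')$. We claim that $u_2$ is not a diamond vertex. Otherwise $D(u_2)=U(z)$ has two elements for some $z$. Then $z\in D(q)=D(q')$, so $D(u_2)=\{q,q'\}$ and $u_2=u_1$, which is false. Proposition~\ref{prop:ineq}(c) now gives $n(u_0)>n(u_2)$, again contradicting \eqref{eq:big}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Suppose that a component is a cycle with vertices $u_i$, $i\in\ZZ/L\ZZ$, none of which is a diamond vertex. We have $L\ge6$, since opposite vertices of a $4$-cycle would have been identified. We find two kinds of poles of $G_i=G_{u_i,u_{i+1}}$.

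First, as in the proof of Proposition~\ref{prop:ineq}(a) or its dual, the cancellations of level $0$ at $u_{i-1}$ of a valuation $v$ give poles of $G_i$ at distinct times. At these times the labels on $u_{i+1}$ have valuation $0$.

Second, suppose that $v$ has a cancellation of level $1$ at $(u_{i+2},t)$. By duality we may take $u_i$ and $u_{i+2}$ to be upper. By Lemma~\ref{lem:local}, $u_{i+1}$ is a single element whose label has valuation $1$ at time $t$. The set $u_{i-1}$ is disjoint from $D(u_{i+2})$, so its labels have valuation $0$, as does their sum by Lemma~\ref{lem:val}. Hence $G_i(t)$ has a pole, and it is not of the first kind.

It follows that
\[n(u_i)\ge n^0(u_{i-1})+n^1(u_{i+2}).\]
For lower $u_i$, a pole along a coordinate hyperplane makes this strict, as before. Summing over $i$ gives $\sum_in(u_i)>\sum_in(u_i)$, a contradiction.
\end{proof}

\subsection{Lattices and degree growth}

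\begin{Cor}
A periodic lattice has no interval isomorphic to $B_3$. In particular, if the distributive lattice $J(Q)$ of order ideals of $Q$ is periodic, then $Q$ has width at most $2$, so $J(Q)$ is planar.
\end{Cor}

\begin{proof}
The lattice is graded by Theorem~\ref{thm:main}(a). The atoms and coatoms of such an interval give a hexagon in a reduced layer, which is a whole component by (b). By (c) and duality, we may assume that two of the atoms satisfy $\{q,q'\}=U(z)$ for some $z$. But then $z=q\wedge q'$ is the bottom of the interval, which has a third upper cover. Finally, an antichain of size $3$ in $Q$ gives an interval $B_3$ in $J(Q)$.
\end{proof}

The same count has a quantitative form. Let $\lambda(P)=\lim_{k\to\infty}(\deg\rho^k)^{1/k}$, so that $\log\lambda(P)$ is the \emph{algebraic entropy} of $\rho$. This limit exists and is invariant under birational conjugation \cite{BV}.

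\begin{Cor}
If a vertex $u_0$ of a reduced layer of a graded poset $P$ has $j\ge4$ inner neighbors, then $\lambda(P)\ge(j-1)/2>1$.
\end{Cor}

\begin{proof}
Put $N_u(T)=\sum_{|t|\le T}n_u(t)$, and let $u_1,\dots,u_j$ be the inner neighbors. The assignments in Proposition~\ref{prop:ineq} do not use periodicity, and they change the time by $1$. Taking $u'=u_j$ in part (b) and then using part (a), we obtain
\[N_{u_0}(T+2)\ge\frac12\sum_{i=1}^{j-1}N_{u_i}(T+1)\ge\frac{j-1}2\,N_{u_0}(T).\]
On the other hand, $0<n_{u_0}(t)\le C\deg\rho^k$ for a constant $C$ and some $k=t/2+O(1)$. The map $X(0)\mapsto X(2)$ is conjugate to $\rho$ and is a product of two involutions, which toggle the even and the odd ranks. So $\rho^{-1}$ is conjugate to $\rho$, and the degrees grow at the rate $\lambda(P)$ in both directions of time. The result follows.
\end{proof}

The conditions of Theorem~\ref{thm:main} are not sufficient. For instance, start with the four-element zigzag and replace each of its two ends by two copies. The reduced layer is a path, but Proposition~\ref{prop:ineq}(a) and its dual show that this poset is not periodic.

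\section{A New Periodic Poset} \label{sec:new}

\subsection{A poset with twelve elements}

Let $Q$ have elements $p_1,\dots,p_4,q_1,\dots,q_4$ and covers
\[p_i\lessdot p_{i+1},\quad q_i\lessdot q_{i+1}\quad(1\le i\le3),\qquad p_1\lessdot q_2,\quad p_2\lessdot q_3,\quad q_3\lessdot p_4.\]
Let $P$ be obtained by placing one element below $Q$ and a chain of three elements above it. This graded poset has twelve elements and eight ranks. It is not among the posets listed in \cite{H}, where more examples are requested.

\begin{Th}
Birational rowmotion on $P$ has order $9$. The number of order-preserving maps $P\to\{0,1,\dots,m\}$ is
\[\binom{m+8}{8}\,\frac{(m+3)(m+4)(m+5)(m+6)}{360}.\]
\end{Th}

\begin{proof}
Let $W_k$, for $0\le k\le8$, be the part of $W$ coming from the covers between $P_k$ and $P_{k+1}$. Toggling rank $k$ exchanges $W_{k-1}$ and $W_k$, so $\rho$ permutes these nine functions cyclically. A labeling is determined, rank by rank, by the $W_k$ and the four ratios
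\[a=x_{q_1}/x_{p_1},\qquad b=x_{q_2}/x_{p_2},\qquad c=x_{q_3}/x_{p_3},\qquad d=x_{p_4}/x_{q_4}.\]
So it suffices to show that these ratios have period $18$ in $t$. By \eqref{eq:rec},
\begin{align*}
a(t-1)a(t+1)&=1+b(t),& b(t-1)b(t+1)&=(1+a(t))(1+c(t)),\\
c(t-1)c(t+1)&=\frac{1+b(t)}{1+d(t)},& d(t-1)d(t+1)&=1+\frac1{c(t)}.
\end{align*}
Write $a,b,c,d$ for $a(0),b(1),c(0),d(1)$, and write $\bar a$ for $1+a$, and so on. Put
\begin{align*}
F_1&=a+\bar b,&F_2&=c+\bar b,&F_3&=b+d\bar b,&F_4&=1+c\bar d,\\
F_5&=b+F_4,&F_6&=b+\bar a\bar c,&F_7&=b+\bar aF_4,&F_8&=d\bar b+aF_3,\\
F_9&=d\bar b+F_7,&F_{10}&=\bar bF_1+c\bar a,&F_{11}&=F_1+c\bar a\bar b\bar d,&F_{12}&=F_2+aF_4,
\end{align*}
and $F_{13}=b+dF_1$. Substituting each row of the following table into the recurrences gives the next row.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cccc}
t&a(t)&c(t)&b(t+1)&d(t+1)\\\hline
0&a&c&b&d\\
2&\dfrac{\bar b}{a}&\dfrac{\bar b}{c\bar d}&\dfrac{F_1F_5}{abc\bar d}&\dfrac{F_5}{d\bar b}\\
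4&\dfrac{F_7}{bc\bar d}&\dfrac{d\bar bF_7}{ab\bar dF_2}&\dfrac{F_4F_8}{b\bar dF_2}&\dfrac{F_8}{F_7}\\
6&\dfrac{cF_3}{F_2}&\dfrac{aF_3F_7}{d\bar a\bar b\bar dF_2}&\dfrac{bF_9}{d\bar aF_2}&\dfrac{F_9}{aF_3}\\
8&\dfrac{F_6}{cd\bar a}&\dfrac{\bar bF_3F_6}{\bar aF_2F_7}&\dfrac{F_{10}}{bc\bar a}&\dfrac{aF_{10}}{\bar bF_6}\\
10&\dfrac{d\bar b}{b}&\dfrac{\bar bF_6F_7}{bc\bar aF_1F_3}&\dfrac{F_{11}}{bF_1}&\dfrac{F_{11}}{aF_7}\\
12&\dfrac{F_7}{dF_1}&\dfrac{acF_3F_7}{F_1F_4F_6}&\dfrac{b\bar dF_{12}}{dF_1F_4}&\dfrac{F_{12}}{cF_3}\\
14&\dfrac{F_3}{F_4}&\dfrac{F_3F_6}{adF_1F_4}&\dfrac{F_2F_{13}}{abF_4}&\dfrac{cF_{13}}{F_6}\\
16&\dfrac{F_6}{ab}&\dfrac{dF_6}{bF_4}&\dfrac{\bar a\bar c}{b}&\dfrac{\bar c}{cd}\\
18&a&c&b&d
\end{array}
\]
This proves the first claim.

The number $\Omega(m)$ of order-preserving maps is a polynomial of degree $12$. Since $P$ is graded with eight ranks, reciprocity \cite[\S3.15]{S} shows that $\Omega$ vanishes at $-1,\dots,-8$ and satisfies $\Omega(m)=\Omega(-9-m)$. So $\Omega(m)/\binom{m+8}8$ is a quadratic polynomial in $m(m+9)$. It is determined by $\Omega(0)=1$, by $\Omega(1)$, and by the leading coefficient of $\Omega$.

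The poset has width $2$ and eight incomparable pairs, so $\Omega(1)=1+12+8=21$. Its linear extensions correspond to lattice paths from $(0,0)$ to $(4,4)$ through the points $(i,j)$ for which $j\ge2$ implies $i\ge1$, $j\ge3$ implies $i\ge2$, and $i=4$ implies $j\ge3$. There are $33$ such paths, so the leading coefficient is $33/12!$. The stated formula has the same three values.
\end{proof}

\subsection{Relation to prior work}

The cyclic action on the sums $W_k$ is due to Grinberg and Roby \cite{GR1}. The function $W$ is the superpotential of Galashin and Pylyavskyy \cite{GP2}, who extended birational rowmotion to directed graphs and established singularity confinement in many cases through Laurent sequences. Theorem~\ref{thm:factor} supplies such sequences for every poset.

The valuations in Lemma~\ref{lem:val} come from blowing up hypersurfaces in the boundary of a toric variety, as in the work of Gross, Hacking, and Keel \cite{GHK}. The divisibility in Lemma~\ref{lem:tight} is the condition for mutating a Laurent polynomial in \cite{ACGK}. The idea of reading off degrees from singularity patterns by comparing zeros and poles is Halburd's \cite{Ha}. Here the patterns are not known explicitly, and Lemma~\ref{lem:nearby} takes their place.

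Finally, Proposition~\ref{prop:ineq} is modeled on the strictly subadditive labelings that Galashin and Pylyavskyy \cite{GP1} used to classify Zamolodchikov periodic quivers. Their theorem covers rectangles through the octahedron recurrence, but it requires a cluster structure. The argument given here needs only the invariance of $W$ and $\pm\omega$, which is why it applies to all posets.

\end{document}
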